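\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\aca}{\mathsf{ACA}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\brt}{\mathsf{BRT}}
\newcommand{\ts}{\mathsf{TS}}
\newcommand{\fs}{\mathsf{FS}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\emo}{\mathsf{EM}}
\newcommand{\ads}{\mathsf{ADS}}
\newcommand{\cac}{\mathsf{CAC}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
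\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\uh}{{\upharpoonright}}

\title{Ramsey classes and the $\omega$-models of the thin set theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The thin set theorem $\ts^n_k$ provides, for each $k$-coloring of $[\omega]^n$, an infinite set on which some color is missing. We show that the $\omega$-models of these statements are governed by structural Ramsey theory. From a Ramsey class $\Cc$ of finite ordered structures, we build an $\omega$-model of weak K\"onig's lemma whose unavoidable colors, in all exponents at once, are exactly the plane trees with nodes labelled by $\Cc$. Whether a given Ramsey-like theorem holds in this model is a finite check. Conversely, every $\omega$-model of $\wkl+(\forall n)(\exists k)\ts^n_k$ determines a class with a local Ramsey property. The tree model of this class satisfies the same Ramsey-like theorems for pairs, and has the same number of unavoidable colors up to a factor depending only on the exponent. As an application, for $m\le n$, we prove that the threshold for $\ts^n_k$ to imply $\ts^m_\ell$ is $k=\Theta(\ell^{(n-1)/(m-1)})$.
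\end{abstract}

\maketitle

\section{Introduction}

This paper connects the reverse mathematics of Ramsey's theorem with structural Ramsey theory. In a model where Ramsey's theorem fails, some colors appear on every infinite set. Under weak K\"onig's lemma and the thin set theorems, we show that these colors form a class of finite structures with a Ramsey property. We also show that every such class occurs in some model, once it is combined with a tree structure.

Reverse mathematics compares theorems through their implications over a weak base theory, $\rca$; see Simpson~\cite{Sim}. Separations are usually witnessed by \emph{$\omega$-models}, whose integers are standard. We identify them with \emph{Turing ideals}, the nonempty collections of sets closed under join and Turing reduction. We write $\wkl$ for weak K\"onig's lemma, $\aca$ for arithmetical comprehension, and $\rt^n_k$ for Ramsey's theorem for $k$-colorings of $[\omega]^n$. The statement $\rt^3_2$ implies $\aca$ by Jockusch~\cite{Joc}, while $\rt^2_2$ does not, by Seetapun~\cite{SS}. To get weak statements in higher exponents, one allows several colors in the solution.

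\begin{definition}[Thin set theorem]
$\ts^n_k$ says that each $f:[\omega]^n\to k$ takes fewer than $k$ values on $[H]^n$ for some infinite $H$. We abbreviate $(\forall n)(\exists k)\ts^n_k$ by $\ts^*$. The \emph{Ramsey degree} $d_\Mc(n)$ of an $\omega$-model $\Mc$ is the least $d$ such that each finite coloring of $[\omega]^n$ in $\Mc$ takes at most $d$ values on some infinite set in $\Mc$. It is $\infty$ if there is no such $d$.
\end{definition}

By merging colors and iterating, $\Mc\models\ts^n_k$ if and only if $d_\Mc(n)<k$. Wang~\cite{Wan} proved that $\ts^*$ does not imply $\aca$. Cholak and Patey~\cite{CP} found the exact threshold for cone avoidance, which is given by the Catalan numbers. Patey~\cite{Pat16} proved that the statements $\ts^2_k$ weaken strictly as $k$ grows. Liu and Patey~\cite{LP} separated $\wkl+\ts^2_4+\ts^*$ from the Erd\H{o}s--Moser theorem. Their guiding problem was to understand how the strength of Ramsey's theorem depends on the number of colors allowed. It can be put as follows.

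\begin{quote}
$\bullet$\ Which sequences are the Ramsey degrees of an $\omega$-model?
\end{quote}

The thin set theorems belong to a larger family, introduced by Patey~\cite{Pat22}. We use its finite version.

\begin{definition}[Ramsey-like statement]
A \emph{pattern} is a $k$-coloring of the $n$-subsets of a finite ordered set with at least $n$ points, up to isomorphism. For finite sets of patterns $V$ and $W$, the statement $\rt^n_k(V,W)$ says that each $f:[\omega]^n\to k$ inducing no pattern of $V$ has an infinite set on which it induces no pattern of $W$. We call it a \emph{Ramsey-like statement of exponent $n$}.
\end{definition}

Besides $\rt^n_k$ and $\ts^n_k$, we shall meet the following examples. A color $i$ is \emph{transitive} if $f(x,y)=f(y,z)=i$ implies $f(x,z)=i$ whenever $x<y<z$. The Erd\H{o}s--Moser theorem $\emo$ gives, for each 2-coloring of pairs, an infinite set on which both colors are transitive. The ascending descending sequence principle $\ads$ and the chain antichain principle $\cac$ are equivalent to the restrictions of $\rt^2_2$ to colorings in which both colors, respectively color~1, are transitive~\cite{HS}. The bounded Ramsey theorem $\brt^3_{2,\ell}$ is the restriction of $\rt^3_2$ to colorings with no homogeneous set of size $\ell$ in color~1.

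Separations between such statements have mostly been found one at a time, each with its own invariant and its own forcing argument~\cite{LST,Tow,LP}. For some fixed invariants, the Ramsey-like statements that preserve them have been characterized~\cite{Pat22,MP,LHP}. This suggests a second question.

\begin{quote}
$\bullet$\ Is there one construction behind these separations, and how much of an arbitrary model does it account for?
\end{quote}

\subsection{Main results}

Our answers are stated in terms of finite structures.

\begin{definition}[Ramsey class]
A \emph{class} is a set $\Cc$ of isomorphism types of nonempty finite linearly ordered relational structures, closed under nonempty substructures, in which any two members embed in a third. We always require that the set $\Cc_n$ of members of size $n$ be finite, that $|\Cc_1|=1$, and that $\Cc_2\ne\emptyset$. It is a \emph{Ramsey class} if for all $A,B\in\Cc$ and $k$, there is a $D\in\Cc$ such that each $k$-coloring of the copies of $A$ in $D$ is constant within some copy of $B$.
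\end{definition}

Write $B\uh s$ for the substructure of $B$ on the set of positions $s$. A map $\chi:\Cc_n\to k$ turns each $B\in\Cc$ of size at least $n$ into a pattern $\chi(B)$, namely $s\mapsto\chi(B\uh s)$. We say that $\Cc$ \emph{satisfies} $\rt^n_k(V,W)$ if, for every such $\chi$,
\[
(\forall B\in\Cc)\ \chi(B)\notin V\quad\Longrightarrow\quad(\forall B\in\Cc)\ \chi(B)\notin W .
\]
Only finitely many $\chi$ and $B$ are relevant, so this is a finite check.

\begin{definition}[Tree class]
The class $\Tc(\Cc)$ consists of the leaf $\bullet$ and of the trees $A[t_1,\dots,t_r]$, where $r\ge2$, $A\in\Cc_r$ and $t_1,\dots,t_r\in\Tc(\Cc)$. The points of a tree are its leaves, from left to right. Suppose that a set of leaves $s$ meets exactly the subtrees $t_i$ with $i\in J$, in the sets $s_i$. Then
\[
A[t_1,\dots,t_r]\uh s=\begin{cases} t_i\uh s_i&\text{if }J=\{i\},\\ (A\uh J)[\,t_i\uh s_i:i\in J\,]&\text{if }|J|\ge2.\end{cases}
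\]
We identify $A\in\Cc$ with the \emph{flat} tree $A[\bullet,\dots,\bullet]$, and the member of $\Cc_1$ with $\bullet$.
\end{definition}

Forgetting the node labels leaves the \emph{shape} of a tree. The number of shapes with $n$ leaves is the little Schr\"oder number $S_n=1,1,3,11,45,\dots$

A \emph{$\Kc$-labelling} of an ordered set, for a class $\Kc$, assigns a label $c(\sigma)\in\Kc_{|\sigma|}$ to each nonempty finite subset $\sigma$. No compatibility between labels is assumed. A set $\sigma$ is a \emph{copy} of $p\in\Kc_{|\sigma|}$ if $c(\sigma\uh s)=p\uh s$ for every nonempty set of positions $s$. A coloring $f$ is \emph{canonical} on $Y$ if, for $\sigma\subseteq Y$, the value $f(\sigma)$ depends only on $c(\sigma)$.

\begin{definition}[Canonical class]
A class $\Kc$ is \emph{canonical} for an $\omega$-model $\Mc$ if there is a $\Kc$-labelling $c$ of $\omega$ with the following properties.
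\begin{itemize}
\item[(K1)] For each $n$, the restriction of $c$ to $[\omega]^n$ is in $\Mc$, and it takes all the values of $\Kc_n$ on every infinite set in $\Mc$.
\item[(K2)] For each infinite $X\in\Mc$, every $f:[X]^n\to k$ in $\Mc$ is canonical on some infinite $Y\subseteq X$ in $\Mc$.
\item[(K3)] For each $N$, there is an infinite $X_N\in\Mc$ in which every nonempty set $\sigma$ of size at most $N$ is a copy of $c(\sigma)$.
\end{itemize}
\end{definition}

Our first theorem builds models. Its hypothesis, being \emph{locally Ramsey} (Definition~\ref{def:local}), holds for every Ramsey class. Recall that the free set theorem $\fs^n$ gives, for each $g:[\omega]^n\to\omega$, an infinite $H$ with $g(\sigma)\notin H\smallsetminus\sigma$ for all $\sigma\in[H]^n$. The principle $\coh$ gives, for each sequence of sets, an infinite set almost contained in each of them or in its complement.

\begin{theorem}\label{thm:A}
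For every locally Ramsey class $\Cc$, there is a countable $\omega$-model $\Mc_\Cc$ of $\wkl+\coh+\ts^*+(\forall n)\fs^n$ with canonical class $\Tc(\Cc)$. A Ramsey-like statement of any exponent holds in $\Mc_\Cc$ if and only if $\Tc(\Cc)$ satisfies it. The series $y=\sum_{n\ge1}d_{\Mc_\Cc}(n)x^n$ is determined by
\[
y=x+\sum_{r\ge2}|\Cc_r|\,y^r .
\]
\end{theorem}

Our second theorem says that every model is close to one of these. A \emph{retraction} of $\Tc(\Kc)$ onto $\Kc$ is a size-preserving map which commutes with restrictions and fixes $\Kc$ pointwise.

\begin{theorem}\label{thm:B}
Every $\omega$-model $\Mc$ of $\wkl+\ts^*$ has a canonical class $\Kc$. This class is locally Ramsey, and $\Tc(\Kc)$ retracts onto it. Moreover:
\begin{enumerate}
\item every Ramsey-like statement true in $\Mc_\Kc$ is true in $\Mc$;
\item $\Mc$ and $\Mc_\Kc$ satisfy the same Ramsey-like statements of exponent $2$;
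\item $d_\Mc(n)\le d_{\Mc_\Kc}(n)\le S_n\,d_\Mc(n)$ for every $n$.
\end{enumerate}
\end{theorem}

So, up to the factors $S_n$, the equation in Theorem~\ref{thm:A} gives all the sequences of finite Ramsey degrees of $\omega$-models of $\wkl$. When the hypotheses are statements about pairs, implication becomes exactly a question on classes of finite structures.

\begin{corollary}\label{cor:complete}
Let $\mathsf P$ be a set of Ramsey-like statements of exponent $2$, and let $\mathsf Q$ be any Ramsey-like statement. Then $\mathsf Q$ holds in every $\omega$-model of $\wkl+\ts^*+\mathsf P$ if and only if, for every locally Ramsey class $\Cc$ such that $\Tc(\Cc)$ satisfies $\mathsf P$, the class $\Tc(\Cc)$ satisfies $\mathsf Q$.
\end{corollary}

We do not obtain an exact criterion for hypotheses of higher exponent; see Question~\ref{q}. For the thin set theorems themselves, we determine the implications up to constant factors.

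\begin{theorem}\label{thm:C}
Let $n,m,k,\ell\ge2$.
\begin{enumerate}
\item If $m\le n$ and $k\le 3^{-(n-1)(n-m)/2}\,\ell^{(n-1)/(m-1)}$, then $\rca\vdash\ts^n_k\to\ts^m_\ell$.
\item If $m\le n$ and $k>3^{n-1}S_n\,\ell^{(n-1)/(m-1)}$, then $\ts^n_k$ does not imply $\ts^m_\ell$.
\item If $m\ge n$ and $k>S_n$, then $\ts^n_k$ implies $\ts^m_\ell$ only when $m=n$ and $\ell\ge k$.
\end{enumerate}
The non-implications are witnessed by $\omega$-models of $\wkl+\ts^*$.
\end{theorem}

When $m-1$ divides $n-1$, item (1) holds even with constant~1, by Dorais, Dzhafarov, Hirst, Mileti and Shafer~\cite[Proposition 5.3]{DDHMS}. Item (2) shows that their exponent is optimal. The case $m=n=2$ of item (3) is due to Patey~\cite{Pat16}.

Theorem~\ref{thm:A} also turns structural Ramsey theorems into separations, with no further forcing. We give two examples, both from the Ne\v set\v ril--R\"odl theorem.

\begin{corollary}\label{cor:sep}
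Over $\omega$-models of $\wkl+\coh+\ts^*+(\forall n)\fs^n$:
\begin{enumerate}
\item $\ts^2_3+\cac$ does not imply $\emo$;
\item $\rt^2_2+\brt^3_{2,\ell}$ does not imply $\brt^3_{2,\ell+1}$, for any $\ell\ge3$.
\end{enumerate}
\end{corollary}

Liu and Patey~\cite{LP} asked whether $\ts^2_3$ implies $\emo$. Cholak, Giusto, Hirst and Jockusch~\cite[Question 7.4]{CGHJ} asked whether $\fs^2+\cac$ implies $\rt^2_2$. Patey and Shafer~\cite{PS} asked whether $\rt^2_2$ implies $(\forall\ell)\brt^3_{2,\ell}$ over $\omega$-models. By the corollary, all three answers are negative.

The closest precursors of Theorem~\ref{thm:A} are the Catalan bound of Cholak and Patey~\cite{CP} and Patey's maximal cone avoiding statement~\cite{Pat22}. They correspond to unlabelled binary trees. Our invariant descends from the 2-hyperimmunity of Liu and Patey~\cite{LP} and its higher-dimensional form in~\cite{MP}. The use of compactness to collect enough finite extensions goes back to Seetapun~\cite{SS}. Building the instance by a preliminary forcing follows Lerman, Solomon and Towsner~\cite{LST}. Canonical classes are an analogue, for Turing ideals, of the canonical partitions of~\cite{LSV}.

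\subsection{Organization}

Section~\ref{sec:models} proves Theorem~\ref{thm:A}; its core is the preservation theorem of subsection~\ref{sub:canon}. Section~\ref{sec:classes} proves Theorem~\ref{thm:B} and Corollary~\ref{cor:complete}. Section~\ref{sec:app} proves Theorem~\ref{thm:C} and Corollary~\ref{cor:sep}.

\subsection{Notation}

We write $A<B$ when every element of $A$ is below every element of $B$, and $[a,b]$ for an interval of integers. Colorings have finite range. A coloring of the tuples of an infinite set is identified with a coloring over $\omega$ through the increasing enumeration of that set.

For a finite ordered set $\sigma$, the set $\sigma\uh s$ consists of its elements in the positions $s$. We write $\Cc_{\le N}$ and $\Cc_{<N}$ for the members of $\Cc$ of the indicated sizes. Only the restriction maps of a class matter. Any system of types with compatible restriction maps can be presented by relational structures, with one relation symbol for each type.

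Turing functionals satisfy $\Phi_e(m)\ge m$ whenever they converge. For a finite set $F$, we declare $\Phi_e^{Z\oplus F}(m)$ convergent only if $F\neq\emptyset$ and the running time, the queries to $F$ and the output are at most $\max F$. This is decidable from $Z$, and it persists when elements above $F$ are added.

\section{From Ramsey classes to $\omega$-models}\label{sec:models}

We prove Theorem~\ref{thm:A} by constructing a $\Tc(\Cc)$-labelling of $\omega$ with a hyperimmunity property, called wideness, and then making every coloring canonical while keeping this property. The first lemma explains why a canonical class gives the remaining information.

\begin{lemma}\label{lem:theory}
If $\Kc$ is canonical for $\Mc$, then $d_\Mc(n)=|\Kc_n|$ for all $n$, and $\Mc$ and $\Kc$ satisfy the same Ramsey-like statements.
\end{lemma}

\begin{proof}
The first claim follows from (K1) and (K2). Fix $\rt^n_k(V,W)$, and let $N\ge n$ bound the sizes of its patterns. Let $Y\subseteq X_N$ be an infinite set in $\Mc$ and let $\chi:\Kc_n\to k$. By (K1) and (K3), the patterns of size at most $N$ induced by $\chi\circ c$ on $Y$ are exactly the patterns $\chi(B)$ of these sizes.

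Suppose that $\Kc$ satisfies the statement, and let $f\in\Mc$ be an instance. By (K2), $f=\chi\circ c$ on some such $Y$. No $\chi(B)$ is in $V$, hence none is in $W$, and $Y$ is a solution. Conversely, suppose that $\Mc$ satisfies the statement and that no $\chi(B)$ is in $V$. Then $\chi\circ c$ is an instance on $X_N$. It has a solution $Y\in\Mc$, so no $\chi(B)$ is in $W$.
\end{proof}

\begin{definition}\label{def:local}
Let $D$ be a finite $\Cc$-labelled ordered set and let $B\in\Cc$.
\begin{enumerate}
\item $D\to^0_kB$ means that $D$ contains a copy of $B$.
\item $D\to^{j+1}_kB$ means that each $k$-coloring of the subsets of $D$ of sizes $2,\dots,k$ is canonical on some $D'\subseteq D$ such that $D'\to^j_kB$.
\end{enumerate}
The class $\Cc$ is \emph{locally Ramsey} if for all $B$, $j$ and $k$ there is a $D$ with $D\to^j_kB$.
\end{definition}

A Ramsey class is locally Ramsey: for each of the $j$ rounds, apply the Ramsey property once for each type of size $2,\dots,k$. In general, the witness $D$ need not belong to $\Cc$. By induction on $j$, the relation $D\to^j_kB$ persists when $D$ is enlarged, when $j$ or $k$ is decreased, and when $B$ is replaced by a substructure.

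For the rest of this section, fix a locally Ramsey class $\Cc$ and let $\Tc=\Tc(\Cc)$. Choose $B_1,B_2,\ldots\in\Cc$ of size at least~2, each embedding in the next, so that every member of $\Cc$ embeds in one of them. Let $\Dc_j=\{D:D\to^j_jB_j\}$. These families have two properties.
\begin{itemize}
\item[(D1)] $\emptyset\ne\Dc_{j+1}\subseteq\Dc_j$, and each member of $\Dc_j$ contains a copy of $B_j$.
\item[(D2)] If $D\in\Dc_{j+1}$, then each $j$-coloring of the subsets of $D$ of sizes $2,\dots,j$ is canonical on some $D'\subseteq D$ with $D'\in\Dc_j$.
\end{itemize}
Let $Z_0$ compute the finite sets $\Cc_n$, their restriction maps and the sequence $(B_j)$. Then $\Tc$ and the families $\Dc_j$ are uniformly $Z_0$-computable.

\begin{definition}
Let $c$ be a $\Tc$-labelling.
\begin{enumerate}
\item Let $D$ be $\{1,\dots,r\}$ with a $\Cc$-labelling $\delta$, where $r\ge2$. Nonempty finite sets $I_1<\dots<I_r$ form a \emph{$D$-configuration} if
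\[
c\Big(\bigcup_{i\in J}\sigma_i\Big)=\delta(J)\big[\,c(\sigma_i):i\in J\,\big]
\]
whenever $J\subseteq D$, $|J|\ge2$ and $\emptyset\ne\sigma_i\subseteq I_i$ for $i\in J$.
\item A function $h$ \emph{meets} $\Dc_j$ if there are a $D\in\Dc_j$, with $r$ points, and integers $r\le m_1<\dots<m_r$ such that the intervals $[m_i,h(m_i)]$ form a $D$-configuration.
\item For $Z\ge_TZ_0\oplus c$, the labelling $c$ of $\omega$ is \emph{$Z$-wide} if every total $Z$-computable $h$ with $h(m)\ge m$ for all $m$ meets every $\Dc_j$.
\end{enumerate}
\end{definition}

A $D$-configuration remains one when its sets are replaced by nonempty subsets. Keeping only the sets indexed by some $D'\subseteq D$ of size at least~2 gives a $D'$-configuration.

A problem \emph{preserves wideness} if, whenever $c$ is $Z$-wide, each $Z$-computable instance has a solution $G$ such that $c$ is $(Z\oplus G)$-wide. The usual iteration applies.

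\begin{lemma}\label{lem:ideal}
Suppose that $c$ is $Z$-wide and that countably many given problems preserve wideness. Then $Z$ belongs to a countable Turing ideal $\Ic$ which contains a solution to each of their instances in $\Ic$, and such that $c$ is $(Z\oplus Y)$-wide for all $Y\in\Ic$.
\end{lemma}

\begin{proof}
Starting from $Z$, join one solution at a time, keeping $c$ wide. Schedule the steps so that each instance computable at some step is eventually solved. Let $\Ic$ consist of the sets computable at some step.
\end{proof}

\subsection{Existence and basic properties of wide labellings}

\begin{proposition}\label{prop:exists}
There is a $\Tc$-labelling $c$ of $\omega$ which is $(Z_0\oplus c)$-wide and \emph{stable}: for each $x$, there is an $a\in\Cc_2$ such that $c(\{x\}\cup\tau)=a[\bullet,c(\tau)]$ whenever $\min\tau$ is large enough.
\end{proposition}

\begin{proof}
A \emph{scheme} on a finite ordered set is either a single point or an expression $D[u_1,\dots,u_r]$. Here $D$ is a $\Cc$-labelled set with $r\ge2$ points, and the $u_i$ are schemes on consecutive intervals which partition the set. A scheme induces a $\Tc$-labelling: use the labelling of $u_i$ inside the $i$th interval, and make the intervals a $D$-configuration. Deleting points, and discarding the nodes left with fewer than two children, gives a scheme which induces the restricted labelling.

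A \emph{condition} $p$ is a scheme on a set $[0,N)\cup\{\infty\}$. Write $p(u)$ for the result of replacing the point $\infty$ by a scheme $u$. This is an \emph{extension} of $p$ if $u$ is on $[N,N')\cup\{\infty\}$, and a \emph{continuation} of $p$ if $u$ is on $[N,N')$. A sequence of extensions with $N\to\infty$ defines a labelling $c$ of $\omega$. If $p$ is in the sequence, then each long enough initial segment of $c$ is induced by a continuation of $p$. In particular, $c$ is stable.

It remains to extend a given $p$ so that $\Phi_e^{Z_0\oplus c}$ is partial or meets $\Dc_j$. Fix $a\in\Cc_2$ and $D\in\Dc_j$, with $r$ points. We may assume that $N\ge r$. Put $m_1=N$ and $p_1=p$. If schemes $u_1,\dots,u_{i-1}$ have been chosen on $[m_1,m_2),\dots,[m_{i-1},m_i)$, where $2\le i\le r$, let
\[
p_i=p\big((D\uh\{1,\dots,i\})[u_1,\dots,u_{i-1},\infty]\big).
\]

If no continuation of $p_i$ makes $\Phi_e(m_i)$ converge, then $p_i$ is the required extension. Otherwise, choose $u_i$ on some $[m_i,m_{i+1})$ such that $p_i(u_i)$ makes it converge. By repeatedly replacing $u_i$ with $a[u_i,\bullet]$, we can make $m_{i+1}$ exceed the output. Later steps do not change the labelling of $[0,m_{i+1})$. If all $r$ steps succeed, then $p(a[D[u_1,\dots,u_r],\infty])$ ensures that $\Phi_e$ meets $\Dc_j$.
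\end{proof}

From now on, $c$ is such a labelling.

\begin{lemma}\label{lem:copies}
If $c$ is $Z$-wide, then every infinite $X\le_TZ$ contains a copy of every $t\in\Tc$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case of a leaf being clear. Let $t=A[t_1,\dots,t_r]$. Let $h(m)$ be least such that $X\cap[m,h(m)]$ contains copies of $t_1,\dots,t_r$. This function is $Z$-computable, and it is total by the induction hypothesis. Choose $j$ such that $A$ embeds in $B_j$. Since $h$ meets $\Dc_j$, some $r$ intervals $[m,h(m)]$ form an $A$-configuration. Take a copy of $t_i$ inside $X$ in the $i$th interval. The union of these copies is a copy of $t$.
\end{proof}

\begin{lemma}\label{lem:wkl}
$\wkl$ preserves wideness.
\end{lemma}

\begin{proof}
By the hyperimmune-free basis theorem~\cite{JS}, an infinite $Z$-computable binary tree has a path $G$ such that each total $(Z\oplus G)$-computable $h$ is bounded everywhere by a $Z$-computable $h'$. If $h'$ meets $\Dc_j$, then so does $h$, by shrinking the intervals.
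\end{proof}

\subsection{Canonization preserves wideness}\label{sub:canon}

The following is the main step of the paper.

\begin{theorem}\label{thm:canon}
Suppose that $c$ is $Z$-wide, $X\le_TZ$ is infinite, and $f:[X]^n\to k$ is $Z$-computable. Then $f$ is canonical on an infinite $G\subseteq X$ such that $c$ is $(Z\oplus G)$-wide.
\end{theorem}

We use one Mathias forcing for each way in which $f$ could depend on $c$. If all these forcings got stuck, a single use of wideness would give a contradiction. Inside a configuration, we choose blocks from right to left so that colors across blocks depend only on the blocks met and the labels of the parts. The Ramsey property then selects some of the blocks and one of the forcings. Finally, we extend a stem for this forcing from left to right.

\begin{proof}
We argue by induction on $n$. For $n=1$, take an infinite color class. Let $n\ge2$. By the induction hypothesis and Lemmas~\ref{lem:ideal} and~\ref{lem:wkl}, there is an $\omega$-model $\Ic\ni Z$ of $\wkl$ which satisfies (K2) for all exponents below $n$, and such that $c$ is $(Z\oplus Y)$-wide for every $Y\in\Ic$.

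A \emph{rule} is a map $\chi:\Tc_n\to k$. There are finitely many rules. A subset of $X$ \emph{obeys} $\chi$ if $f(\sigma)=\chi(c(\sigma))$ for all its $n$-subsets $\sigma$. A pair $(F,Y)$ of subsets of $X$ with $F<Y$ \emph{obeys} $\chi$ if this equation holds for all the $n$-subsets of $F\cup Y$ which meet $F$.

A \emph{$\chi$-condition} is a pair $(F,Y)$ obeying $\chi$, where $F$ is finite and $Y\in\Ic$ is infinite. We call $F$ its stem and $Y$ its reservoir. A $\chi$-condition $(F',Y')$ \emph{extends} it if $F\subseteq F'\subseteq F\cup Y$ and $Y'\subseteq Y$. Note that if $(F,Y)$ and $(U,Y')$ are $\chi$-conditions with $U\cup Y'\subseteq Y$, then $(F\cup U,Y')$ is a $\chi$-condition extending $(F,Y)$.

We want to satisfy the requirements
\[
\Rc_{e,j}:\quad\Phi_e^{Z\oplus G}\text{ is partial or meets }\Dc_j .
\]
A $\chi$-condition $(F,Y)$ \emph{forces} $\Rc_{e,j}$ if the requirement holds for every infinite $G$ which obeys $\chi$ and satisfies $F\subseteq G\subseteq F\cup Y$. A $\chi$-condition is \emph{dead} if
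\begin{itemize}
\item[(I)] none of its extensions has a larger stem, or
\item[(II)] for some $e$ and $j$, none of its extensions forces $\Rc_{e,j}$.
\end{itemize}
A dead condition remains dead when its reservoir shrinks.

\begin{lemma}\label{lem:main}
There is no infinite $Y\in\Ic$ such that every rule $\chi$ has a dead $\chi$-condition of the form $(F_\chi,Y)$.
\end{lemma}

\begin{proof}
Suppose that $Y$ and the $F_\chi$ exist. Let $\Theta$ be the finite set of sequences $(t_1,\dots,t_q)$ of trees in $\Tc$ with $q\ge2$ and $n$ leaves in total. Fix $j\ge\max(n,k^{|\Theta|})$. Since the families $\Dc_j$ decrease, we can take $j$ so large that, for each $\chi$ in case (II), there is an $e_\chi$ such that no extension of $(F_\chi,Y)$ forces $\Rc_{e_\chi,j}$.

For finite $U\subseteq Y$, define a partial function $\Psi^U_\chi$ as follows. If $\chi$ is in case (II), let $\Psi_\chi^U=\Phi_{e_\chi}^{Z\oplus(F_\chi\cup U)}$. Otherwise, let $\Psi^U_\chi$ be the identity when $U\ne\emptyset$, and the empty function when $U=\emptyset$. In both cases, its values persist when elements above $U$ are added.

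Say that an interval $[m,N]$ \emph{completes} $(\chi,U)$ if there are a $D\in\Dc_j$, with $r$ points, and integers $r\le m_1<\dots<m_{r-1}<m$ such that the intervals
\[
[m_1,\Psi^U_\chi(m_1)],\ \dots,\ [m_{r-1},\Psi^U_\chi(m_{r-1})],\ [m,N]
\]
are defined and form a $D$-configuration. For fixed $m$, there are only finitely many candidates $(D,m_1,\dots,m_{r-1})$. A candidate which fails for $N$ also fails for every larger~$N$.

Let $(U,Y')$ be a $\chi$-condition with $U\cup Y'\subseteq Y$, and let $m\in\omega$. We claim that:
\begin{itemize}
\item[(a)] $\Psi_\chi^{U\cup E}(m)$ is defined for some finite $E\subseteq Y'$ obeying $\chi$;
\item[(b)] for all large $N$, the interval $[m,N]$ does not complete $(\chi,U)$.
\end{itemize}
Suppose that $\chi$ is in case (II). If (a) fails, then $(F_\chi\cup U,Y')$ forces $\Rc_{e_\chi,j}$ by divergence at $m$. If (b) fails, then a single candidate works for all $N\ge m$. The same condition then forces $\Rc_{e_\chi,j}$, since we can take $N=\Phi_{e_\chi}^{Z\oplus G}(m)$. Both are impossible. Suppose now that $\chi$ is only in case (I). Then any singleton $E\subseteq Y'$ gives (a), because $n\ge2$. Moreover $U=\emptyset$, which gives (b).

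\medskip
\emph{Defining $h$.}
Call a nonempty finite set $H\subseteq Y\cap[m,\infty)$ \emph{$m$-full} if, for every rule $\chi$ and every $U\subseteq Y\cap[0,m)$ such that $(U,H)$ obeys $\chi$:
\begin{itemize}
\item[(a$'$)] $\Psi_\chi^{U\cup E}(m)$ is defined for some $E\subseteq H$ obeying $\chi$;
\item[(b$'$)] $[m,\max H]$ does not complete $(\chi,U)$.
\end{itemize}
This is decidable from $Z\oplus Y$, uniformly in $m$ and $H$.

If $Y'\subseteq Y\cap[m,\infty)$ is an infinite set in $\Ic$, then all its long enough initial segments are $m$-full. Indeed, there are finitely many pairs $(\chi,U)$ to consider. If $(U,Y')$ does not obey $\chi$, then a finite part of $Y'$ shows it. If it does, then it is a $\chi$-condition, and (a) and (b) apply.

Put $\kappa(m)=k^{2^m(1+|\Tc_{<n}|)^m}$. Let $h(m)\ge m$ be least such that every $\kappa(m)$-coloring of the subsets of $Y\cap[m,h(m)]$ of sizes $1,\dots,n-1$ is canonical on some $m$-full set. If there were no such number, then $\wkl$ would give a coloring in $\Ic$ of the subsets of $Y\cap[m,\infty)$ of these sizes which is canonical on no $m$-full set. But this coloring is canonical on an infinite set in $\Ic$, and that set has an $m$-full initial segment. So $h$ is total and $(Z\oplus Y)$-computable.

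By wideness, there are a $D\in\Dc_{j+1}$ on $\{1,\dots,R\}$, with labelling $\delta$, and integers $R\le m_1<\dots<m_R$ such that the intervals $W_i=[m_i,h(m_i)]$ form a $D$-configuration.

\medskip
\emph{Choosing the blocks.}
We choose $m_i$-full sets $H_i\subseteq W_i$ for $i=R,R-1,\dots,1$. Once $H_i$ is chosen, we fix one \emph{representative} subset of $H_i$ for each label in $\Tc_{<n}$ which occurs in $H_i$.

To choose $H_i$, color each $\sigma\subseteq Y\cap W_i$ with $0<|\sigma|<n$ by the list of the values $f(\rho\cup\sigma\cup\tau)$. Here $\rho$ ranges over the subsets of $Y\cap[0,m_i)$, and $\tau$ ranges over the unions of at most one representative from each of $H_{i+1},\dots,H_R$. An entry is $0$ if the union does not have size $n$. Since $R\le m_i$, there are at most $\kappa(m_i)$ lists. Let $H_i$ be an $m_i$-full set on which this coloring is canonical.

Consider an $n$-set $\sigma=\bigcup_{i\in J}\sigma_i$, where $|J|\ge2$ and $\emptyset\ne\sigma_i\subseteq H_i$. Each part has size less than $n$. Replace the parts by their representatives, one at a time, from right to left. By the choice of the $H_i$, no replacement changes the value of $f$. So there are functions $\gamma(J):\Theta\to k$, for $J\subseteq D$ with $|J|\ge2$, such that
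\begin{equation}\label{eq:gamma}
f(\sigma)=\gamma(J)\big(c(\sigma_i):i\in J\big)
\end{equation}
for all these $\sigma$. Values not determined by this equation are set to $0$.

\medskip
\emph{Choosing the rule.}
The coloring $J\mapsto\gamma(J)$ has at most $k^{|\Theta|}\le j$ colors. By (D2), its restriction to the sizes $2,\dots,n$ is canonical on some $D'=\{i_1<\dots<i_r\}$ in $\Dc_j$. Each tree in $\Tc_n$ is uniquely of the form $A[t_1,\dots,t_q]$. Put
\[
\chi(A[t_1,\dots,t_q])=\gamma(J)(t_1,\dots,t_q),
\]
where $J\subseteq D'$ is any set with $\delta(J)=A$. If there is no such $J$, use the value $0$. This rule is well defined, because $\gamma$ is canonical on $D'$. The $W_i$ form a $D$-configuration, so \eqref{eq:gamma} gives
\begin{equation}\label{eq:cross}
f(\sigma)=\chi(c(\sigma))
\end{equation}
for every $n$-subset $\sigma$ of $H_{i_1}\cup\dots\cup H_{i_r}$ which meets at least two of these blocks.

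\medskip
\emph{Building the stem.}
For $l=1,\dots,r-1$, we choose $E_l\subseteq H_{i_l}$ obeying $\chi$. Write $U_l=E_1\cup\dots\cup E_l$ and $U_0=\emptyset$.

Whenever $E_1,\dots,E_{l-1}$ have been chosen, with $l\le r$, the pair $(U_{l-1},H_{i_l})$ obeys $\chi$. Indeed, an $n$-set which meets $U_{l-1}$ either lies inside one of the $E_{l'}$ or is covered by \eqref{eq:cross}. For $l<r$, we can therefore use (a$'$) to choose $E_l$ such that $\Psi_\chi^{U_l}(m_{i_l})$ is defined. By our convention on computations, this value lies in $W_{i_l}$.

Let $U=U_{r-1}$. The intervals $[m_{i_l},\Psi^U_\chi(m_{i_l})]$ for $l<r$, followed by $[m_{i_r},\max H_{i_r}]$, are contained in $W_{i_1},\dots,W_{i_r}$. So they form a $D'$-configuration. Also $r\le R\le m_{i_1}$. Thus $[m_{i_r},\max H_{i_r}]$ completes $(\chi,U)$. Since $(U,H_{i_r})$ obeys $\chi$, this contradicts (b$'$), and Lemma~\ref{lem:main} is proved.
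\end{proof}

It follows that there are a rule $\chi$ and an infinite $X'\subseteq X$ in $\Ic$ such that no $\chi$-condition extending $(\emptyset,X')$ is dead. Otherwise, we could go through the rules one at a time, each time choosing a dead condition inside the previous reservoir. The last reservoir would contradict Lemma~\ref{lem:main}.

Starting from $(\emptyset,X')$, build a sequence of $\chi$-conditions by alternately enlarging the stem and forcing the next requirement. The union $G$ of the stems is infinite, obeys $\chi$, and satisfies every $\Rc_{e,j}$. This proves Theorem~\ref{thm:canon}.
\end{proof}

\subsection{The model $\Mc_\Cc$}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Lemma~\ref{lem:ideal} with $Z=Z_0\oplus c$ to $\wkl$ and to canonization in every exponent. The resulting model $\Mc_\Cc$ satisfies $\wkl$ and (K2). It satisfies (K1) by Lemma~\ref{lem:copies}.

For (K3), let $X_N$ be an infinite set in $\Mc_\Cc$ on which $\sigma\mapsto(c(\sigma\uh s))_s$ is canonical in all sizes up to $N$. Since $X_N$ contains a copy of each tree $t$, the value of this coloring on the label $t$ is $(t\uh s)_s$, as required.

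So $\Tc$ is canonical for $\Mc_\Cc$. Lemma~\ref{lem:theory} gives $\ts^*$, the criterion for Ramsey-like statements, and $d_{\Mc_\Cc}(n)=|\Tc_n|$. The equation for $y$ comes from decomposing a tree at its root.

For $\fs^n$, let $g:[\omega]^n\to\omega$ be in $\Mc_\Cc$. Color $\sigma=\{x_1<\dots<x_{n+1}\}$ by the set of $i$ such that $g(\sigma\smallsetminus\{x_i\})=x_i$. Let this coloring be canonical on an infinite $Y\in\Mc_\Cc$. Given $t\in\Tc_{n+1}$ and $i$, replace the $i$th leaf of $t$ by a tree with two leaves. A copy of the result in $Y$ contains two sets labelled $t$ which differ only in their $i$th point. They cannot both have $i$ in their color. Hence all colors on $Y$ are empty, and $Y$ is free.

For $\coh$, let $(R_i)_{i\in\omega}$ be in $\Mc_\Cc$. Give $x<y<z$ color~1 if $y$ and $z$ belong to the same sets among $R_0,\dots,R_x$, and color~0 otherwise. Let this coloring be canonical on an infinite $Y\in\Mc_\Cc$, and fix $a,b\in\Cc_2$. Let $h(m)$ be least such that $Y\cap[m,h(m)]$ contains a pair labelled $b$ whose points agree on $R_0,\dots,R_m$. This function is total by (K1) and the pigeonhole principle. By wideness, two of its intervals form an $a$-configuration. Thus $Y$ contains a triple of color~1 labelled $a[\bullet,b]$. So all triples in $Y$ with labels of this form have color~1. Since $c$ is stable, $Y$ is cohesive.
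\end{proof}

\section{From $\omega$-models to Ramsey classes}\label{sec:classes}

We now prove Theorem~\ref{thm:B}. Throughout this section, $\Mc$ is an $\omega$-model of $\wkl+\ts^*$.

\subsection{The canonical class of a model}

\begin{proposition}\label{prop:class}
$\Mc$ has a canonical class.
\end{proposition}

\begin{proof}
By minimality of $d_\Mc(n)$, some coloring of $[\omega]^n$ in $\Mc$ takes at least $d_\Mc(n)$ values on every infinite set in $\Mc$. Restrict it to an infinite set on which it takes exactly that many, and identify this set with $\omega$. We obtain $c:[\omega]^n\to\Kc_n$ satisfying (K1), where $\Kc_n$ is a set of size $d_\Mc(n)$. We take the sets $\Kc_n$ to be disjoint.

Given $f:[X]^n\to k$ in $\Mc$, the pair $(c,f)$ takes at most $d_\Mc(n)$ values on some infinite $Y\subseteq X$ in $\Mc$. Since $c$ alone takes that many, $f$ is a function of $c$ on $Y$. This is (K2). The same counting argument is used in~\cite{Pat22}.

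Choose infinite sets $X_1\supseteq X_2\supseteq\cdots$ in $\Mc$ such that, for each nonempty set of positions $s$, the coloring $\sigma\mapsto c(\sigma\uh s)$ is canonical on $[X_N]^N$. For $p\in\Kc_N$, define $p\uh s$ to be its value on the label $p$. Then (K3) holds. The restriction maps are compatible, since each $p\in\Kc_N$ labels a subset of $X_N$. Finally, given $p$ and $p'$, let $N$ be the sum of their sizes, and take subsets of $X_N$ with these labels. Both $p$ and $p'$ are restrictions of the label of the union. So $\Kc$ is a class.
\end{proof}

Fix this class $\Kc$ and its labelling $c$. For a given $N$, call a set \emph{small} if its size is between $1$ and $N$. A family $\Lc\in\Mc$ of finite subsets of $X_N$ is \emph{dense} if it is closed under finite supersets within $X_N$, and every infinite subset of $X_N$ in $\Mc$ has a subset in $\Lc$. Finite intersections of dense families are dense.

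Let $\Lc^{(q)}$ be the family of finite $H\subseteq X_N$ such that each $q$-coloring of the small subsets of $H$ is canonical on some subset of $H$ belonging to $\Lc$. These families are uniformly computable from a set in $\Mc$.

\begin{lemma}\label{lem:dense}
If $\Lc$ is dense, then so is $\Lc^{(q)}$.
\end{lemma}

\begin{proof}
Closure under supersets is clear. Suppose that an infinite $Y\subseteq X_N$ in $\Mc$ has no subset in $\Lc^{(q)}$. By $\wkl$, there is a $q$-coloring in $\Mc$ of the small subsets of $Y$ which is canonical on no member of $\Lc$. This contradicts (K2) and the density of $\Lc$.
\end{proof}

\begin{corollary}\label{cor:local}
$\Kc$ is locally Ramsey.
\end{corollary}

\begin{proof}
Given $B$ and $k$, let $N\ge\max(k,|B|)$. The family $\Lc_0$ of finite subsets of $X_N$ containing a copy of $B$ is dense, by (K1) and (K3). So each $\Lc_{j+1}=\Lc_j^{(k)}$ is dense, and in particular nonempty. By induction, every $D\in\Lc_j$, labelled by $c$, satisfies $D\to^j_kB$.
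\end{proof}

\subsection{A grouping lemma}

To obtain the retraction, we need blocks whose interaction depends only on labels. This is a form, for higher exponents, of the grouping principle of Patey and Yokoyama~\cite{PY}.

Fix $N$, and let $E_0<E_1<\cdots$ be finite subsets of $X_N$. The \emph{parts} of a set $\sigma\subseteq\bigcup_vE_v$ are its nonempty intersections with the blocks. The sequence is \emph{$i$-uniform} if, for every small such $\sigma$, the label $c(\sigma)$ is unchanged when one of the last $i$ parts is replaced by a subset of the same block with the same label.

\begin{lemma}\label{lem:group}
For every $i$ and every dense $\Lc$, the model $\Mc$ contains an infinite $i$-uniform sequence of members of $\Lc$.
\end{lemma}

\begin{proof}
We may assume that all the labels in $\Kc_{\le N}$ occur in each member of $\Lc$. We use induction on $i$, for all $\Lc$ at once. For $i=0$, search for successive members of $\Lc$. Assume the lemma for $i$, and put
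\[
P=(\Kc_{\le N})^i,\qquad b=16^i\,|P|\,|\Kc_{\le 2i+1}|,
\]
\[
\mu(m)=(|\Kc_{\le N}|+1)^{2^m},\qquad q(m,w)=\mu(m)^{|P|\,\mu(m)^{2^w}} .
\]
Let $\Lc'$ consist of the finite subsets of $X_N$ which contain a chain of nonempty sets $E^0\subseteq\dots\subseteq E^{b+1}$ such that
\[
E^{l+1}\in\Lc^{(q(\min E^0,|E^l|))}\qquad\text{for all }l\le b .
\]
By Lemma~\ref{lem:dense}, $\Lc'$ is dense. Take an $i$-uniform sequence $(E_v)$ in $\Mc$ of members of $\Lc'$, and find such a chain $(E^l_v)_l$ in each block.

Let $v$ be an index, let $\vec w=(w_1<\dots<w_i)$ be indices above $v$, and let $\vec p\in P$. Let $\tau$ be the union of the first subsets of $E_{w_1},\dots,E_{w_i}$ with labels $p_1,\dots,p_i$. For small $\sigma\subseteq E_v$, define
\[
g_{v,\vec w,\vec p}(\sigma)=\big(c(\rho\cup\sigma\cup\tau):\rho\subseteq E_0\cup\dots\cup E_{v-1}\big),
\]
with a dummy entry whenever the union is not small. For fixed $v$, the values lie in a set of size at most $\mu(\min E^0_v)$.

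Let $\lambda(v,\vec w,\vec w',\vec p)$ be the number of $l\le b+1$ such that $g_{v,\vec w,\vec p}$ and $g_{v,\vec w',\vec p}$ agree on all the small subsets of $E^l_v$. This function is given by at most $16^i|P|$ colorings of sets of at most $2i+1$ indices: one for each $\vec p$ and each placement of $\vec w$ and $\vec w'$ in their union. By (K2), it takes at most $b$ values when the indices range over some infinite $\Lambda\in\Mc$. Hence it omits the value $l+1$ for some $l\le b$. That is, for indices in $\Lambda$, if $g_{v,\vec w,\vec p}$ and $g_{v,\vec w',\vec p}$ agree on $E^l_v$, then they agree on $E^{l+1}_v$.

Fix $v\in\Lambda$, and let $m=\min E^0_v$. As $\vec w$ varies in $\Lambda$ and $\vec p$ varies in $P$, the colorings $g_{v,\vec w,\vec p}$ have at most $|P|\,\mu(m)^{2^{|E^l_v|}}$ distinct restrictions to $E^{l+1}_v$. Their product has at most $q(m,|E^l_v|)$ colors. So they are all canonical on a common set $L_v\subseteq E_v^{l+1}$ in $\Lc$.

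The sequences $(L_v)_{v\in\Lambda}$ with this property form a nonempty, effectively bounded $\Pi^0_1$ class relative to a set in $\Mc$. By $\wkl$, one of them is in $\Mc$. It inherits $i$-uniformity. To change the $(i+1)$st part from the end, first use the $i$-uniformity of $(E_v)$ to replace the last $i$ parts by the corresponding $\tau$. Then use the fact that $g_{v,\vec w,\vec p}$ is canonical on $L_v$. Thus the sequence is $(i+1)$-uniform.
\end{proof}

\subsection{The retraction}

\begin{proposition}\label{prop:retract}
There is a retraction $\pi$ of $\Tc(\Kc)$ onto $\Kc$.
\end{proposition}

\begin{proof}
By K\"onig's lemma, it suffices to define $\pi$ on trees with at most $N$ leaves, for each $N$. By Lemma~\ref{lem:group}, take an $N$-uniform sequence $(E_v)$ in $\Mc$ such that all the labels in $\Kc_{\le N}$ occur in each block. Let $X'$ be the set of the minima of the blocks.

Let $r\ge2$, and let $p_1,\dots,p_r\in\Kc$ have total size at most $N$. Color $\{x_1<\dots<x_r\}\subseteq X'$ by $c(\sigma_1\cup\dots\cup\sigma_r)$, where $\sigma_i$ has label $p_i$ and lies in the block of $x_i$. By uniformity, the choice of the $\sigma_i$ does not matter. These finitely many colorings are canonical on an infinite $X''\subseteq X'$ in $\Mc$. Write $A(p_1,\dots,p_r)$ for the color of the subsets of $X''$ labelled $A\in\Kc_r$. Taking $\sigma_i=\{x_i\}$ shows that $A(\bullet,\dots,\bullet)=A$. Define
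\[
\pi(\bullet)=\bullet,\qquad\pi(A[t_1,\dots,t_r])=A(\pi(t_1),\dots,\pi(t_r)).
\]
Then $\pi$ fixes the flat trees.

We check that $\pi(t)\uh s=\pi(t\uh s)$, by induction on $t=A[t_1,\dots,t_r]$. Choose $\{x_1<\dots<x_r\}\subseteq X''$ labelled $A$, and choose $\sigma_i$ labelled $\pi(t_i)$ in the block of $x_i$. Their union $\sigma$ has label $\pi(t)$. By (K3), $\pi(t)\uh s=c(\sigma\uh s)$. Suppose that $s$ meets the subtrees indexed by $J$, in the sets $s_i$. By (K3) and the induction hypothesis, $\sigma_i\uh s_i$ has label $\pi(t_i\uh s_i)$. This settles the case $|J|=1$. Otherwise, $\{x_i:i\in J\}$ has label $A\uh J$, and
\[
c(\sigma\uh s)=(A\uh J)\big(\pi(t_i\uh s_i):i\in J\big)=\pi(t\uh s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:class}, Corollary~\ref{cor:local} and Proposition~\ref{prop:retract}, only the three numbered items remain. By Lemma~\ref{lem:theory} and Theorem~\ref{thm:A}, it suffices to compare $\Kc$ with $\Tc(\Kc)$.

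For $\chi:\Kc_n\to k$, the map $\chi\circ\pi$ yields the same patterns on $\Tc(\Kc)$ as $\chi$ does on $\Kc$. This gives (1). For $n=2$, the map $\pi$ is a bijection from $\Tc(\Kc)_2$ to $\Kc_2$, so every map $\Tc(\Kc)_2\to k$ has the form $\chi\circ\pi$. This gives (2).

Finally, a tree $t$ is determined by its shape and by $\pi(t)$. Indeed, the label of a node is $\pi(t)\uh s$, where $s$ contains one leaf below each child of the node. Therefore $|\Kc_n|\le|\Tc(\Kc)_n|\le S_n|\Kc_n|$, which is (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
If $\Tc(\Cc)$ satisfies $\mathsf P$ but not $\mathsf Q$, then so does $\Mc_\Cc$. Conversely, suppose that an $\omega$-model of $\wkl+\ts^*$ satisfies $\mathsf P$ but not $\mathsf Q$, and let $\Kc$ be as in Theorem~\ref{thm:B}. Then $\Tc(\Kc)$ satisfies $\mathsf P$ by item (2), and fails $\mathsf Q$ by item (1).
\end{proof}

\section{Thin set theorems and other separations}\label{sec:app}

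We use two cases of the theorem of Ne\v set\v ril and R\"odl~\cite{NR}. The first is also due to Abramson and Harrington~\cite{AH}.
\begin{itemize}
\item For $n\ge2$ and $r\ge1$, the finite ordered sets with an $r$-coloring of their $n$-subsets form a Ramsey class $\Cc(n,r)$.
\item For $\ell\ge3$, the finite ordered 3-uniform hypergraphs with no clique of size $\ell+1$ form a Ramsey class.
\end{itemize}
We also use the class $\mathcal E_w$, for $w\ge2$, of substructures of a $w$-element ordered set whose pairs all have different colors. Every coloring of the subsets of this set of size at least~2 is canonical, so $\mathcal E_w$ is locally Ramsey.

\subsection{Implications between thin set theorems}

The positive implications come from a convexity property. Here we allow an arbitrary model of $\rca$, and define $d(n)$ using colorings with a standard number of colors. For standard $k$, it remains true that $\ts^n_k$ holds if and only if $d(n)<k$. We have $d(1)=1$, and $d(n)\le d(n+1)$ by adding a dummy last variable. The next proof adapts Ne\v set\v ril's argument that Ramsey classes have amalgamation~\cite{Nes}.

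\begin{lemma}\label{lem:convex}
In a model of $\rca$, if $j\ge2$ and $d(j+1)$ is finite, then
\[
d(j)^2\le3\,d(j-1)\,d(j+1).
\]
\end{lemma}

\begin{proof}
The construction of Proposition~\ref{prop:class}, stopped at size $j+1$, needs only $\rca$ and the finiteness of $d(j+1)$. It gives $\Kc_{\le j+1}$, the labelling $c$ and a set $X=X_{j+1}$. For $r\in\Kc_{j-1}$, let $P_r$ be the set of $p\in\Kc_j$ whose restriction to the last $j-1$ points is $r$.

Color each $\rho\in[X]^{j-1}$ by the set of labels $c(\{x\}\cup\rho)$ with $x\in X$ and $x<\min\rho$. Let this coloring be canonical on an infinite $Y\subseteq X$. Every $p\in P_r$ labels a subset of $Y$, so the color of the label $r$ contains $P_r$.

Fix $\rho\subseteq Y$ labelled $r$. For distinct $p,p'\in P_r$, there are points $x,x'\in X$ below $\rho$ such that $\{x\}\cup\rho$ and $\{x'\}\cup\rho$ have labels $p$ and $p'$. The label of $\{x,x'\}\cup\rho$ determines the unordered pair $\{p,p'\}$. Hence $d(j+1)\ge\sum_r\binom{|P_r|}2$. Since $\sum_r|P_r|=d(j)$, the Cauchy--Schwarz inequality gives
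\[
\frac{d(j)^2}{d(j-1)}\le\sum_r|P_r|^2\le2\,d(j+1)+d(j)\le3\,d(j+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Suppose that a model of $\rca$ satisfies $\ts^n_k$ but not $\ts^m_\ell$. By Lemma~\ref{lem:convex}, the sequence $b_j=\log_3d(j)+\binom{j-1}2$ is convex for $1\le j\le n$, and $b_1=0$. So $b_m/(m-1)\le b_n/(n-1)$. This gives
\[
k>d(n)\ge3^{-(n-1)(n-m)/2}\,d(m)^{(n-1)/(m-1)} .
\]
Since $d(m)\ge\ell$, this contradicts the bound on $k$. The completeness theorem yields the implication.

(2) Let $w$ be least such that $u=\binom w2\ge\ell^{1/(m-1)}$. Then $w\ge3$, and $u\le3\binom{w-1}2<3\ell^{1/(m-1)}$. Let $\Tc=\Tc(\mathcal E_w)$. Labelling one binary shape in all possible ways gives $|\Tc_m|\ge u^{m-1}\ge\ell$. A node with $r$ children has $\binom wr\le u^{r-1}$ possible labels, and the numbers $r-1$ add up to $n-1$ in a tree with $n$ leaves. So $|\Tc_n|\le S_nu^{n-1}<k$. Apply Theorem~\ref{thm:A}.

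(3) If $m>n$, take $\Cc=\Cc(m,\ell)$. Then $|\Tc(\Cc)_n|=S_n<k$ and $|\Tc(\Cc)_m|\ge\ell$. If $m=n$ and $\ell<k$, take $\Cc=\Cc(n,k-S_n)$. The flat shape with $n$ leaves has $k-S_n$ labellings, and each of the other $S_n-1$ shapes has one. So $|\Tc(\Cc)_n|=k-1\ge\ell$. In both cases, apply Theorem~\ref{thm:A}.
\end{proof}

\subsection{Separations from structural Ramsey theorems}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
(1) Let $\Cc=\Cc(2,2)$, the class of ordered graphs. Then $|\Tc(\Cc)_2|=2$, so $\ts^2_3$ holds in $\Mc_\Cc$. A nonconstant $\chi:\Tc(\Cc)_2\to2$ yields every pattern, already on flat trees. So $\emo$ fails. For the same reason, if color~1 is transitive in all the patterns of $\chi$, then $\chi$ is constant. So $\cac$ holds.

(2) Let $\Cc$ be the class of ordered 3-uniform hypergraphs with no clique of size $\ell+1$. Since $|\Tc(\Cc)_2|=1$, the statement $\rt^2_2$ holds in $\Mc_\Cc$. There are four trees with three leaves: two binary trees, the flat edge and the flat non-edge. Each of them is the type of all the triples in some tree with $\ell$ leaves, namely a left or right comb, a clique, or an independent set. So a map $\chi$ with no homogeneous pattern of size $\ell$ in color~1 is identically $0$, and $\brt^3_{2,\ell}$ holds.

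Now let $\chi$ take the value $1$ only on the flat edge. A tree whose triples are all flat is itself flat. Hence $\chi$ has no homogeneous pattern of size $\ell+1$ in color~1. Since $\chi$ is not constant, $\brt^3_{2,\ell+1}$ fails.
\end{proof}

Earlier separations come from other familiar classes.
\begin{itemize}
\item The class $\mathcal E_2$ gives the Catalan degrees $1,1,2,5,14,\dots$ of Cholak and Patey~\cite{CP}, and in particular a model of $\rt^2_2$ without $\aca$.
\item The class $\mathcal E_3$ gives a model of $\ts^2_4$ in which $\emo$, $\ads$ and $\ts^2_3$ fail, as in Liu and Patey~\cite{LP}.
\item Finite permutations form a Ramsey class~\cite{BF}. It gives $\emo$ without $\ads$, as in Lerman, Solomon and Towsner~\cite{LST}.
\end{itemize}

In exponents three and above, passing from $\Kc$ to $\Tc(\Kc)$ creates new types. This is why Theorem~\ref{thm:B} loses a factor $S_n$, and why Corollary~\ref{cor:complete} restricts its hypotheses to pairs. An answer to the following question would remove both limitations.

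\begin{question}\label{q}
Which locally Ramsey classes are themselves canonical for an $\omega$-model of $\wkl$?
\end{question}

\end{document}
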